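# ε′/ε at O(p⁴): the Two-Loop Chiral Logarithms of the Electroweak Penguins

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electroweak penguins $Q_{7,8}$ start at $O(p^0)$ in the chiral expansion, so an $O(p^4)$ analysis of $\varepsilon'/\varepsilon$ requires their matrix elements at two loops. Existing calculations stop at one loop. We compute all the two-loop logarithms, double and single, of the $\Delta I=3/2$ factors $B_{7,8}$ for $m_u=m_d=0$. The result is model independent and determines the $O(p^4)$ term up to one real constant, which contains the $O(p^4)$ weak coupling. With large-$N_c$ weak couplings at the $\rho$ mass, the new logarithms raise $B_8$ by $0.12$, against a one-loop correction of $-0.20$, and contribute $-1.2\times10^{-4}$ to $\varepsilon'/\varepsilon$.

## 1 Introduction

The ratio $\varepsilon'/\varepsilon$ is governed by the difference between the gluon penguin in the $I=0$ channel and the electroweak penguin in the $I=2$ channel. Bertolini, Eeg, Fabbrichesi and Lashin [1] carried its analysis to $O(p^4)$ in the chiral quark model and found $1.7^{+1.4}_{-1.0}\times10^{-3}$. They observed that two-loop meson corrections to $Q_{7,8}$ belong to the same order, but expected them to be small and left them out.

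The measured value is now $(16.6\pm2.3)\times10^{-4}$. Chiral perturbation theory with large-$N_c$ couplings gives $(14\pm5)\times10^{-4}$ [2], and lattice QCD gives $(21.7\pm8.4)\times10^{-4}$ [3]. The chiral corrections to $Q_{7,8}$ are known at one loop, where they are large [4, 5], and later analytic determinations work at that order [2, 6]. The closest two-loop work is that of Büchler [7], who obtained the double logarithms of the octet amplitude. To our knowledge the terms omitted in ref. [1] have not been computed.

The present analysis adds, for the $I=2$ matrix elements of $Q_{7,8}$:

- the two-loop double logarithm;
- the single logarithms proportional to all next-to-leading strong and weak couplings;
- the remaining single logarithm, which requires the simple pole of the two-loop graphs.

The result is eq. (20). Its main consequence is that the two-loop logarithms are about as large as the one-loop logarithm at the $\rho$ mass, and have the opposite sign.

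This is an advance in chiral order. It does not reduce the total error of refs. [2, 3], in which the gluon penguin plays the main part.

### 1.1 Basic Formulae

Isospin relates the $\Delta I=3/2$ part of
$$Q_8=\tfrac32(\bar s_\alpha d_\beta)_{V-A}\sum_q e_q(\bar q_\beta q_\alpha)_{V+A}$$
to a $K^+\to\pi^+\pi^+$ transition, as is exploited on the lattice [8]. After a Fierz transformation we define
$$B_8=\left|\frac{\langle\pi^+\pi^+|(\bar s_Ld_R)(\bar u_Rd_L)|K^+\rangle}{2\,\langle\pi^+|\bar s_Ld_R|K^+\rangle\langle\pi^+|\bar u_Rd_L|0\rangle}\right| .\tag{1}$$
Ward identities fix the denominator in terms of $F_\pi$, the masses and the $K_{\ell3}$ form factor $f_0(M_\pi^2)$. At the physical point eq. (1) agrees with the usual $B_8^{(3/2)}$ [9] to a few per cent.

The operator $Q_7$ has the same chiral properties, so everything below also holds for it, with its own couplings.

We set $m_u=m_d=0$, a limit which is infrared finite, and define
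$$x=\frac{M_K^2}{8\pi^2F_\pi^2},\qquad L=\ln\frac{M_K^2}{\mu^2},\qquad \rho=\ln\frac43 .$$
Here $M_K$ and $F_\pi$ include their full $m_s$ dependence. We work in $d=4-2\epsilon$ with the subtraction scheme of Gasser and Leutwyler [10], and $\mu$ is the chiral scale.

### 1.2 The Background Field

We use Euclidean metric, order the flavors as $(d,u,s)$ and denote matrix units by $e_{ij}$. In intermediate formulae $F^2=2$, the lowest-order kaon mass $m$ is 1, and a factor $1/16\pi^2$ per loop is understood. The strong lagrangian is then
$$\mathcal L=\tfrac12{\rm Tr}\,\partial U\partial U^\dagger-U_{33}-U_{33}^\dagger .$$

Background fields were used to isolate non-factorizable one-loop terms in ref. [11]. For our process we write
$$U=ue^{i\xi}u,\qquad u=e^{i\Phi/2},\qquad \Phi=b\,e_{12}+a\,e_{23}.$$
The free field $a$ is the kaon, with incoming momentum $k$. The free field $b$ describes the pions, with incoming momenta $p_{1,2}$. The amplitude is the coefficient of $ab^2$, and on shell
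$$k^2=-1,\qquad (\partial b)^2=\tfrac12b^2,\qquad \partial a\cdot\partial b=-\tfrac12ab .$$

The calculation is short because $\Phi^3=0$. This background solves the classical equations, and its vielbein and connection are
$$v_\mu=\partial_\mu\Phi,\qquad \Gamma_\mu=\gamma_\mu e_{13},\qquad \gamma_\mu=\tfrac18(b\,\partial_\mu a-a\,\partial_\mu b).$$
Flavor and parity prevent loops from generating other components of $\Phi$. They only renormalize its masses and residues, and the residues cancel in eq. (1). The anomaly cannot contribute with two independent momenta.

With $\nabla\xi=\partial\xi+[\Gamma,\xi]$ and $\theta=\frac12{\rm ad}\,\xi$,
$$\mathcal L=\tfrac12{\rm Tr}\Big(\cos\theta\;v+\frac{\sin\theta}{\theta}\nabla\xi\Big)^2-2\,{\rm Tr}\Big[\big(e_{33}-\tfrac{ab}8e_{13}\big)\cos\xi-\tfrac a2e_{23}\sin\xi\Big].$$
On shell, the quadratic and cubic interactions reduce to
$$V_2=\tfrac18b^2\xi_{21}^2-\tfrac14ab\,\xi_{22}\xi_{31}+\gamma\cdot\big[\xi_{32}\overset{\leftrightarrow}{\partial}\xi_{21}+\xi_{31}\overset{\leftrightarrow}{\partial}(\xi_{11}-\xi_{33})\big],\tag{2}$$
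$$V_3=\tfrac12{\rm Tr}\,\big(v_\mu\,\xi\,(\nabla_\mu\xi)\,\xi\big).\tag{3}$$
In eq. (3) an integration by parts produces $\frac16{\rm Tr}(\nabla\!\cdot\! v\,\xi^3)$, which cancels the cubic mass term.

The neutral fields are $\xi_{11,22}=\pm\pi^0/\sqrt2+\eta/\sqrt6$ and $\xi_{33}=-2\eta/\sqrt6$, with $m_\eta^2=4/3$.

## 2 The ΔS = 1 Chiral Lagrangian

At leading order the operator in eq. (1) is represented by $O=U_{13}U^\dagger_{12}$. Its tree amplitude is $\frac i2ab^2$, and we quote all amplitudes relative to this value.

The strong $O(p^4)$ lagrangian [10] corrects the off-diagonal densities to
$$\begin{aligned}D_{ij}={}&U_{ij}\big[1-2L_4{\rm Tr}\,\partial U\partial U^\dagger+8L_6(U_{33}+U^\dagger_{33})+8L_7(U_{33}-U_{33}^\dagger)\big]\\&-2L_5(U\partial U^\dagger\partial U)_{ij}+8L_8U_{i3}U_{3j}+\dots\end{aligned}\tag{4}$$
We write the complete operator as
$$B^{(0)}\Big[D_{13}D^\dagger_{12}+\frac1{8\pi^2F^2}\sum_{i=1}^4c_iP_i+O(p^4)\Big],\tag{5}$$
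where
$$\begin{aligned}P_1&=\partial U_{13}\cdot\partial U^\dagger_{12},& P_2&=O\,{\rm Tr}\,\partial U\partial U^\dagger,\\ P_3&=\tfrac12m^2O\,(U_{33}+U^\dagger_{33}),& P_4&=m^2U_{13}(U_{33}U^\dagger_{12}+U^\dagger_{13}U^\dagger_{32}).\end{aligned}$$
For $Q_8$ at large $N_c$, $B^{(0)}=1$ and $c_i=0$.

These four operators exhaust the $O(p^2)$ basis of ref. [4] for our component. Its two single-trace mass terms both reduce to $P_4$, because the mass matrix is diagonal. Up to total derivatives, the equation of motion and the Cayley–Hamilton identity give
$$(U\partial U^\dagger\partial U)_{13}U^\dagger_{12}+U_{13}(U^\dagger\partial U\partial U^\dagger)_{12}=2P_1+P_4,$$
$$P_J\equiv(U^\dagger\partial U)_{13}\cdot(U\partial U^\dagger)_{12}=3P_1-\tfrac12P_2+P_4 .$$

Let $A$ and $A'$ be the traceless parts of $ue_{31}u$ and $u^\dagger e_{21}u^\dagger$, and let $\chi_+=2m^2(ue_{33}u+u^\dagger e_{33}u^\dagger)$. In a general background, the one-loop contraction between the two densities has the pole
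$$-\frac1{4\epsilon}{\rm Tr}\big([v,A][v,A']+\chi_+\{A,A'\}\big)=-\frac1\epsilon\Big(\frac12P_J+\frac29P_3-\frac13P_4\Big).$$
With a dot for $d/d\ln\mu^2$, the renormalized couplings therefore obey
$$(\dot c_1,\dot c_2,\dot c_3,\dot c_4)=\big(\tfrac32,-\tfrac14,\tfrac29,\tfrac16\big).\tag{6}$$
For the strong couplings we use $\hat L_i=16\pi^2L_i^r$, whose derivatives are $-\Gamma_i/2$ in the notation of ref. [10].

## 3 Hadronic Matrix Elements

Graphs of $D_{13}D_{12}^\dagger$ in which the two densities are disconnected reproduce the denominator of eq. (1). We need only the connected ones, together with the graphs of the $P_i$.

### 3.1 One Loop

The first variations are $\delta U_{13}=i\alpha$ and $\delta U^\dagger_{12}=-i\beta$, with
$$\begin{aligned}\alpha&=\xi_{13}+\tfrac{ib}2\xi_{23}+\tfrac{ia}2\xi_{12}-\tfrac{ab}8\xi_{22}-\tfrac{iab^2}{16}\xi_{21},\\ \beta&=\xi_{12}+\tfrac{ib}2\xi_{33}-\tfrac{b^2}4\xi_{21}-\tfrac{ab}8\xi_{32}+\tfrac{iab^2}{16}\xi_{31}.\end{aligned}\tag{7}$$

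The renormalized tadpoles are $T_\pi=0$, $T_K=L$ and $T_\eta=\frac43(L+\rho)$. The $\pi\pi$ bubble is $J=1-L+i\pi$. The $K\pi$ and $K\eta$ bubbles carry a light-like momentum, and we write them as
$$[f]_P=-\int_0^1dz\,f(z)\,(L+1+\ln\Delta_P),\qquad \Delta_P=z+(1-z)m_P^2 .$$
In particular,
$$[1]_\pi=-L,\quad [z]_\pi=-\tfrac L2-\tfrac14,\quad [1]_\eta=-L-4\rho,\quad [z]_\eta=-\tfrac L2-8\rho+\tfrac74 .$$

By eq. (7), a vertex $f_0b^2\xi_{21}^2+f_\pi ab\,\xi_{32}\xi_{21}+\sum_if_i\,ab\,\xi_{31}\xi_{ii}$ contributes
$$-2f_0J-[f_\pi]_\pi+\tfrac13[f_1+f_2-2f_3]_\eta\tag{8}$$
to $\langle\alpha\beta\rangle$. Inside a bubble, $\gamma\cdot\overset{\leftrightarrow}{\partial}$ becomes $(1-2z)ab/8$. The $K\eta$ bubble of $V_2$ is thus
$$t=\big[\tfrac18(1-2z)-\tfrac1{12}\big]_\eta=\tfrac1{12}L+\tfrac{11}6\rho-\tfrac7{16}.$$
The kaon tadpoles cancel, and the full one-loop term is
$$h=-\tfrac14J-\tfrac1{16}+t+\tfrac1{24}T_\eta=\tfrac7{18}L+\tfrac{17}9\rho-\tfrac34-\tfrac{i\pi}4 .\tag{9}$$
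The $P_i$ add $c_3+c_4$ at tree level, which removes the scale dependence by eq. (6).

### 3.2 One Loop with Next-to-Leading Vertices

Each coupling $g=c_i,\hat L_i$ contributes a term $x^2g\,\Lambda[g]$ through one-loop graphs.

We shall need three contractions, each multiplied by the background value of the remaining factor of $O$:
$$\begin{aligned}U_{13}\text{ with }U_{33}:&\quad\varphi_1=2t+\tfrac1{12}T_\eta-\tfrac34T_K,\\ U_{13}\text{ with }U^\dagger_{33}:&\quad\varphi_2=-2t-\tfrac1{12}T_\eta-\tfrac14T_K,\\ U^\dagger_{12}\text{ with }U_{33}:&\quad\varphi_3=-\tfrac13T_\eta .\end{aligned}$$
They follow from eq. (7) and $\delta U_{33}=i(\xi_{33}+\frac{ia}2\xi_{32}-\frac{ab}8\xi_{31})$. Contracting $U_{12}^\dagger$ with $U_{33}^\dagger$ gives $-\varphi_3$. We also have $\langle U_{33}\rangle=1-T_K-\frac13T_\eta$.

**Weak couplings.** The operator $P_1$ weights each term of $h$ by the squared momentum flowing through $\alpha$. The four terms of eq. (9) become $0$, $\frac18T_K$, $\frac1{24}T_\eta-t$ and $-\frac1{18}T_\eta$.

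In $P_2$ only the self-contraction of the trace survives.

In the second term of $P_4$, the contraction of $U^\dagger_{32}$ with $U^\dagger_{13}$ gives $-T_K$, and that with $U_{13}$ vanishes.

The tree terms of $P_{3,4}$ must be expressed through $x$. This multiplies them by $1-\frac12T_K-\frac16T_\eta$, apart from products of two couplings [10]. Hence
$$\begin{aligned}\Lambda[c_1]&=\tfrac18T_K-\tfrac1{72}T_\eta-t,\qquad\quad \Lambda[c_2]=-4T_K-\tfrac43T_\eta,\\ \Lambda[c_3]&=h-\tfrac32T_K-\tfrac12T_\eta+\tfrac12(\varphi_1+\varphi_2),\\ \Lambda[c_4]&=h-\tfrac52T_K-\tfrac12T_\eta+\varphi_1+\varphi_3 .\end{aligned}\tag{10}$$

**The couplings $L_{1,2,3}$.** With $Z_{\mu\nu}={\rm Tr}\,v_\mu\partial_\nu\xi$, their quadratic vertex is
$$-4L_1(Z_{\mu\mu})^2-2L_2Z_{\mu\nu}(Z_{\mu\nu}+Z_{\nu\mu})-L_3{\rm Tr}\big(\{v_\mu,\partial_\mu\xi\}^2+2v^2(\partial\xi)^2\big).$$
In the $\pi\pi$ bubble, $(\partial b)^2(\partial\xi_{21})^2$ gives $J/4$, and $(\partial b\cdot\partial\xi_{21})^2$ gives $Y=J/12+1/72$.

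In the $KP$ bubble, the structure $(\partial a\cdot\partial K)(\partial b\cdot\partial P)$ gives $X_P$, as does the one with $K$ and $P$ exchanged. The structure $(\partial a\cdot\partial b)(\partial K\cdot\partial P)$ gives $X'_P$. These integrals are
$$X_P=-\tfrac14\int_0^1dz\,\Delta_P(L+\ln\Delta_P)-\tfrac14[z(1-z)]_P,$$
$$X'_P=-\tfrac14\big(T_K+T_P-(1+m_P^2)[1]_P\big),$$
with values
$$X_\pi=-\tfrac L{12}+\tfrac5{72},\quad X'_\pi=-\tfrac L2,\quad X_\eta=-\tfrac L4-4\rho+\tfrac{83}{72},\quad X'_\eta=-\tfrac76L-\tfrac83\rho .$$
Eq. (8) then yields
$$\begin{aligned}\Lambda[\hat L_1]&=8(Y+X_\pi),\qquad \Lambda[\hat L_2]=4(Y+X_\pi+X'_\pi)+J,\\ \Lambda[\hat L_3]&=4Y+2X_\pi+2X'_\pi+\tfrac23(X'_\eta-X_\eta).\end{aligned}\tag{11}$$

**The couplings $L_{4,6,7,8}$.** The mass matrix has rank one, so $L_8$ enters the action only through $L_6+L_8/2$ and $L_7+L_8/2$.

The combination $L_6+L_8/2$ rescales the mass term, and $L_4$ rescales the kinetic term. Both rescalings are absorbed into $x$ and $L$. The $L_4$ term also leaves the vertex $-4L_4\,a\,\xi_{32}\,\partial b\cdot\partial\xi_{21}$.

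The remaining vertex is $16(L_7+L_8/2)(\xi_{33}^2-\frac14ab\,\xi_{33}\xi_{31})$. It contributes
$$S=16\,m_\eta^2\frac{\partial h}{\partial m_\eta^2}+\frac83[1]_\eta=-\frac{16}9L-\frac{1744}9\rho+\frac{488}9 .$$

We add the contractions of the densities (4). Their tree-level factors cancel against the denominator of eq. (1), and we obtain
$$\begin{aligned}\Lambda[\hat L_4]&=2[z]_\pi,&\Lambda[\hat L_6]&=8(\varphi_1+\varphi_2),\\ \Lambda[\hat L_7]&=S+8(2\varphi_3-\varphi_1+\varphi_2),&\Lambda[\hat L_8]&=\tfrac12S+8\varphi_3 .\end{aligned}\tag{12}$$

**The coupling $L_5$.** The equation of motion trades it for $\delta L_7=L_5/6$, $\delta L_8=-L_5/2$ and a term $2L_5\partial^2U$ in $D$. Therefore
$$\Lambda[\hat L_5]=\tfrac16\Lambda[\hat L_7]-\tfrac12\Lambda[\hat L_8]-4\Lambda[c_1].\tag{13}$$

Table 1 collects the real parts, ${\rm Re}\,\Lambda=\Lambda'L+\Lambda''$.

| $g$ | $\dot g$ | $\Lambda'$ | $\Lambda''$ |
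|---|---|---|---|
| $c_1$ | $3/2$ | $5/216$ | $7/16-50\rho/27$ |
| $c_2$ | $-1/4$ | $-52/9$ | $-16\rho/9$ |
| $c_3$ | $2/9$ | $-41/18$ | $-3/4+11\rho/9$ |
| $c_4$ | $1/6$ | $-133/36$ | $-13/8+41\rho/9$ |
| $\hat L_1$ | $-3/64$ | $-4/3$ | $4/3$ |
| $\hat L_2$ | $-3/32$ | $-11/3$ | $5/3$ |
| $\hat L_3$ | $0$ | $-19/9$ | $-13/54+8\rho/9$ |
| $\hat L_4$ | $-1/16$ | $-1$ | $-1/2$ |
| $\hat L_5$ | $-3/16$ | $31/54$ | $-425/108+380\rho/27$ |
| $\hat L_6$ | $-11/288$ | $-8$ | $0$ |
| $\hat L_7$ | $0$ | $-28/3$ | $614/9-784\rho/3$ |
| $\hat L_8$ | $-5/96$ | $-40/9$ | $244/9-904\rho/9$ |

*Table 1: One-loop terms linear in the next-to-leading couplings.*

The sums that we shall need are
$$\sum_g\dot g\,\Lambda'=\frac{1627}{1296},\qquad \sum_g\dot g\,\Lambda''=\frac{209}{162}\rho-\frac{1111}{1728}.\tag{14}$$

### 3.3 The Two-Loop Pole

Let $\sigma$ denote the residue of the simple pole after subdivergences are subtracted. Products of one-loop graphs leave only double poles [12]. Our uses of the equation of motion do not affect $\sigma$, since they change the $O(p^4)$ counterterms only by double poles and by terms containing renormalized couplings.

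Two classes of graphs remain, $\frac12\langle\alpha\beta\,V_3V_3\rangle$ and $-\langle O_3V_3\rangle$. Here $O_3$ is the part of $O$ which is cubic in $\xi$ and involves both densities. The second class includes insertions of $V_2$.

**The integrals.** Consider two vertices with incoming momenta $k_1$ and $k_2$. They are joined directly by lines 3 and 4, and also by a chain of lines 1 and 2 with denominators $(w+k_1)^2+m_1^2$ and $(w-k_2)^2+m_2^2$. Put
$$w=l_3+l_4,\qquad r=l_3-l_4,\qquad \Sigma=m_3^2+m_4^2 .$$
Expanding in the masses, the inner loop with numerator $1$, $r_\mu$ or $r_\mu r_\nu$ is
$$\begin{aligned}1&\to E+1+(E-1)\Sigma/w^2,\\ r_\mu&\to-(E+1)(m_3^2-m_4^2)\,w_\mu/w^2,\\ r_\mu r_\nu&\to-\big(\delta_{\mu\nu}-w_\mu w_\nu/w^2\big)\big[(\tfrac13E+\tfrac59)w^2+(E+1)\Sigma\big],\end{aligned}$$
where $E=1/\epsilon-\ln(w^2/\mu^2)$.

Only terms of order $w^{-4}$ in the full integrand produce an overall pole. Let one of them have coefficient $e_0E+e_1$. Its angular average is $1+n\epsilon$ times the four-dimensional one, with $n=0,\frac12,\frac56$ for tensors of rank $0,2,4$.

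If the pole of the inner loop is ultraviolet, it is removed by its counterterm. The $w$ integral then gives
$$(1+n\epsilon)\Big[\frac{e_0/\epsilon+e_1}{2\epsilon}-\frac{e_0}{\epsilon^2}\Big].$$
If it is an infrared pole of the mass expansion, it cancels against the tadpole of the soft inner line. Subtracting the subdivergence which multiplies that tadpole adds $e_0/\epsilon^2$ to the same expression. In both cases the simple pole is $\frac12(e_1-ne_0)$.

With $\kappa=k_1\cdot k_2$, $\Pi=k_1^2+k_2^2$ and $\Sigma'=m_1^2+m_2^2$, this rule gives
$$\sigma[1]=\tfrac12,\qquad\sigma[w_\mu]=\tfrac18(k_2-k_1)_\mu,\qquad \sigma[r_\mu]=0,\tag{15}$$
$$\begin{aligned}\sigma_{ww}&=-\tfrac1{16}\kappa(\Sigma'+3\Sigma)-\tfrac1{48}\kappa\Pi-\tfrac1{72}(2\kappa^2+k_1^2k_2^2),\\ \sigma_{wr}&=\sigma_{rw}=-\tfrac1{16}\kappa(m_3^2-m_4^2),\\ \sigma_{rr}&=\tfrac1{48}\kappa(11\Sigma'-21\Sigma+5\Pi)+\tfrac4{27}\kappa^2-\tfrac5{216}k_1^2k_2^2 .\end{aligned}\tag{16}$$
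Here $\sigma_{wr}$ stands for $\sigma[(k_1\cdot w)(k_2\cdot r)]$, and similarly for the others.

**Two cubic vertices.** The part of $\alpha\beta$ linear in the background is
$$\tfrac{ia}2\xi_{12}^2+\tfrac{ib}2(\xi_{23}\xi_{12}+\xi_{13}\xi_{33}).$$
It supplies lines 1 and 2. Contracting the vertices of appendix A gives Table 2.

In the first two rows $k_{1,2}=p_{1,2}$, so $\kappa=-\frac12$ and $\Pi=0$. In the other rows $k_1=k$ and $k_2=p$ is a pion momentum, so $\kappa=\frac12$ and $\Pi=-1$. There we also use $\sigma_0\equiv k^2\sigma[p\cdot w]=\frac1{16}$.

| lines 1, 2 | lines 3, 4 | $4\times$ pole | value |
|---|---|---|---|
| $\pi\pi$ | $\pi\pi$ | $\sigma_{rr}-3\sigma_{ww}$ | $25/432$ |
| $\pi\pi$ | $KK$ | $\frac12(\sigma_{rr}-\sigma_{ww})$ | $127/864$ |
| $K\pi$ | $\pi\pi$ | $-\sigma_{ww}-\frac12\sigma_{rr}$ | $-19/864$ |
| $K\pi$ | $KK$ | $-\frac14(3\sigma_{ww}+\sigma_{rr})$ | $425/1728$ |
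| $\pi K$ | $K\pi$ | $-\sigma_0-\sigma_{ww}$ | $17/288$ |
| $K\eta$ | $KK$ | $\frac12\sigma_{ww}$ | $-37/288$ |
| $\eta K$ | $K\pi$ | $-\frac5{12}\sigma_0-\frac58\sigma_{ww}-\sigma_{wr}-\frac38\sigma_{rr}$ | $109/1152$ |
| $\eta K$ | $K\eta$ | $\frac5{12}\sigma_0+\frac38(\sigma_{ww}-\sigma_{rr})$ | $17/1152$ |

*Table 2: Simple poles of $\frac12\langle\alpha\beta V_3V_3\rangle$.*

The last column sums to $15/32$, so this class contributes $15/128$.

**One cubic vertex, absorbing the kaon.** We have
$$O_3=\tfrac i2\big[(u\xi^2u)_{13}\,\beta-\alpha\,(u^\dagger\xi^2u^\dagger)_{12}\big]\supset\tfrac i2\big(\Omega_0-\tfrac14b^2\Omega_2\big),$$
where
$$\begin{aligned}\Omega_0&=\xi_{12}^2\xi_{23}+(\xi_{33}-\xi_{22})\xi_{13}\xi_{12}-\xi_{13}^2\xi_{32},\\ \Omega_2&=(2\xi_{33}-\xi_{22})\xi_{13}\xi_{21}+\xi_{23}\big(3\xi_{12}\xi_{21}+\xi_{23}\xi_{32}+\xi_{11}^2+\xi_{22}^2-\xi_{11}\xi_{33}\big).\end{aligned}$$
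The strong vertex is $-\frac12a\,(k\cdot l)\,\xi_{3i}\xi_{ij}(l)\xi_{j2}$.

The term $\Omega_2$ gives sunset graphs. With a single outer propagator, the rule above gives
$$s_i\equiv\sigma[k\cdot l_i]=\tfrac1{12}-\tfrac18\Big(m_i^2+\sum_jm_j^2\Big),$$
where $j$ runs over the three lines. The flavor contractions are
$$\begin{aligned}K\pi\pi:&\quad4s_\pi=-\tfrac16,& K\pi\eta:&\quad2s_K-s_\pi-s_\eta=-\tfrac1{12},\\ KKK:&\quad2s_K=-\tfrac56,& K\eta\eta:&\quad\tfrac{10}9s_\eta-\tfrac49s_K=-\tfrac{41}{108}.\end{aligned}$$
Their sum is $-79/54$ and their common factor is $-1/8$. They contribute $79/432$.

The term $\Omega_0$ needs the $b^2$ vertex of eq. (2), which turns one field $\xi_{12}$ into $\frac14b^2\xi_{21}$. Eq. (15) applies with $k_2=0$. It gives $3/8$ when the line carrying the insertion ends on the differentiated field, and $1/16$ otherwise. The corresponding flavor weights are $-1$ and $3$. These graphs contribute
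$$-\tfrac18\big(-\tfrac38+\tfrac3{16}\big)=\tfrac3{128}.$$

**One cubic vertex, absorbing a pion.** Without $\Gamma_\mu$, these graphs contain $p_\mu$ contracted with an integral proportional to $p_\mu$, so they vanish.

The poles containing $\Gamma_\mu$ are fixed by covariance. Terms with the field strength vanish by antisymmetry, and $[\Gamma,v]=0$. This leaves only $v\cdot\nabla$ acting on the mass term, which is an insertion of $\xi_{32}\xi_{21}-\xi_{31}\xi_{22}$.

By eq. (15), the derivative of an insertion has weight $\frac2{16}$ when its line ends on the differentiated field, and $-\frac1{16}$ otherwise. We mark that line with a hat and put $\nu=\xi_{33}-\xi_{22}$. The insertion turns $\Omega_0$ into
$$\xi_{12}^2\hat\xi_{21}+2\xi_{12}\xi_{23}\hat\xi_{32}+\xi_{13}\xi_{12}\hat\xi_{31}-\nu\,\xi_{12}\hat\xi_{22}+\nu\,\xi_{13}\hat\xi_{32}+2\xi_{13}\xi_{32}\hat\xi_{22}.$$
Contracting these six terms with $(\xi\,\partial\xi\,\xi)_{21}$ gives $(4-2+2+1-3-2)/16=0$.

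The total simple pole is therefore
$$\sigma_{\rm tot}=\frac{15}{128}+\frac{79}{432}+\frac3{128}=\frac{559}{1728}.\tag{17}$$

### 3.4 The $B_i$ Factors

We now apply Weinberg's renormalization-group argument [13], as developed at two loops in ref. [14].

There is only one mass scale. The real part of the $x^2$ coefficient of the ratio in eq. (1), divided by $B^{(0)}$, thus has the form
$$d_2L^2+d_1L+d_0+\sum_gg\,(\Lambda'L+\Lambda'')+q(g)+C .\tag{18}$$
The $d_n$ are numbers, $q$ is quadratic in the couplings, and $C$ is the tree amplitude of the non-factorizable $O(p^4)$ operators.

The bare $C$ carries a factor $\mu^{-4\epsilon}$ and contains $-\sigma_{\rm tot}/\epsilon$. Hence $\dot C=-2\sigma_{\rm tot}$, plus terms linear in the $g$.

Eq. (18) is independent of $\mu$ for all values of the couplings, and $\dot L=-1$. Differentiating at $g=0$ and using eqs. (14) and (17), we find
$$\begin{aligned}d_2&=\frac12\sum_g\dot g\,\Lambda'=\frac{1627}{2592},\\ d_1&=\sum_g\dot g\,\Lambda''-2\sigma_{\rm tot}=\frac{209}{162}\rho-\frac{743}{576}.\end{aligned}\tag{19}$$

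Taking the modulus only adds $\pi^2/32$ to $d_0$. Our result, for $m_u=m_d=0$, is
$$\boxed{\;\frac{B_8}{B^{(0)}}=1+x\Big(\frac7{18}L+K_1\Big)+x^2\Big(\frac{1627}{2592}L^2+K_2L+K_3\Big)+O(x^3L^3)\;}\tag{20}$$
with
$$K_1=\frac{17}9\ln\frac43-\frac34+c_3+c_4,$$
$$\begin{aligned}K_2={}&\frac{209}{162}\ln\frac43-\frac{743}{576}+\frac5{216}c_1-\frac{52}9c_2-\frac{41}{18}c_3-\frac{133}{36}c_4\\&-16\pi^2\Big(\frac43L_1^r+\frac{11}3L_2^r+\frac{19}9L_3+L_4^r-\frac{31}{54}L_5^r+8L_6^r+\frac{28}3L_7+\frac{40}9L_8^r\Big).\end{aligned}\tag{21}$$
The constant $K_3$ is independent of $m_s$. It contains $C$, so chiral symmetry does not fix it. The same formula holds for $B_7$.

### 3.5 Checks

**The double logarithm.** The coefficient $d_2$ must equal the double pole of the unsubtracted two-loop graphs. Evaluated directly, without next-to-leading vertices, these give:

- $461/864$ from the graphs of section 3.3;
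- $-29/324$ from the quartic part of $O$;
- $-49/432$ from the quartic strong vertex, including mass renormalization;
- $385/1296$ from the denominator of eq. (1) and the replacement of $F$ by $F_\pi$.

The sum is $1627/2592$, as in eq. (19). This also tests the flavor sums of section 3.3.

**The simple poles.** The same method applies to the known two-loop $m_s$ dependence of $F_\pi$. We set $k_2=-k_1$ and $m_2=m_1$ in eq. (16), integrate over $m_1^2$ and use permutation symmetry. The $k_1^2m^4$ pole of a sunset with numerator $(k_1\cdot l_1)^2$ is then
$$k_1^2\big[\tfrac1{16}m_1^4+\tfrac3{16}m_1^2\Sigma+\tfrac18m_3^2m_4^2-\tfrac1{24}(m_3^4+m_4^4)\big].$$
With the vertex (3), the states $K\bar K\pi^\pm$, $K\bar K\pi^0$ and $K\bar K\eta$ give $\frac5{12}+\frac{19}{48}+\frac{47}{48}=\frac{43}{24}$. This is the analogue of $-2\sigma_{\rm tot}$, in units of $(M_K^2/16\pi^2F^2)^2$.

In the non-logarithmic term of ref. [15], the only rational contribution linear in a running $L_i$ is $-\frac{52}9\hat L_2$. The analogue of eq. (19) then predicts that the rational part of the single logarithm is
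$$\tfrac{43}{24}+\tfrac{52}9\cdot\tfrac3{32}=\tfrac73 .$$
This is the value in Table 3 of ref. [15].

## 4 Estimating ε′/ε

Eq. (20) involves no model, but a numerical estimate needs values for the weak couplings. In the spirit of refs. [2, 5], we take the large-$N_c$ values $B^{(0)}=1$ and $c_i(\mu)=0$, and vary the scale at which they are imposed.

With the inputs of appendix B, $x=0.363$. At $\mu=0.77$ GeV we have $L=-0.884$ and $K_2=-0.44\pm0.18$, where the errors of the $L_i$ are added in quadrature.

The next-to-leading-order short-distance analysis of ref. [9] gives
$$\delta(\varepsilon'/\varepsilon)=-7.44\;{\rm Im}\,\lambda_t\;\delta B_8 ,\qquad \lambda_t=V_{td}V_{ts}^* .$$
The resulting shifts are shown in Table 3.

| $\mu$ (GeV) | $\delta B_8$, one loop | $\delta B_8$, two-loop logarithms | $10^4\,\delta(\varepsilon'/\varepsilon)$, two-loop logarithms |
|---|---|---|---|
| 0.60 | $-0.13$ | $+0.06$ | $-0.6$ |
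| 0.77 | $-0.20$ | $+0.12$ | $-1.2$ |
| 1.00 | $-0.27$ | $+0.16$ | $-1.6$ |

*Table 3: Non-factorizable corrections. The term $x^2K_3$ is not included.*

At the $\rho$ mass the two-loop logarithms, $+0.12\pm0.02$, almost cancel the one-loop logarithm, $\frac7{18}xL=-0.12$. For comparison, the $O(p^4)$ quark-model terms retained in ref. [1] changed this factor by at most $0.04$. The omitted two-loop terms therefore cannot be assumed to be the smaller ones.

Table 3 is not a prediction of the whole $O(p^4)$ term, since one unit of $K_3$ moves $B_8$ by $0.13$. With the couplings chosen above, the lattice value $B_8=0.76\pm0.05$ [8, 9] corresponds to $K_3\simeq-1.2$ at the $\rho$ mass. The closeness of the one-loop estimate $0.80$ to the lattice value thus relies on a cancellation among the terms it leaves out.

These shifts apply to chiral estimates only. Lattice results at physical masses already contain them.

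### 4.1 Outlook

Eq. (20) completes the non-analytic $m_s$ dependence of the $\Delta I=3/2$ factors $B_{7,8}$ through $O(p^4)$. It is also the formula needed to connect their physical values with determinations in the chiral limit at this order.

Three parts of a full $O(p^4)$ prediction lie outside this work:

- We have not computed the number $d_0$. In this observable it occurs only together with $C$, but a matching calculation of $C$ would require it.
- Two-loop terms proportional to $M_\pi^2$ are omitted. They are suppressed by $M_\pi^2/M_K^2$, up to logarithms.
- The $I=0$ matrix elements of $Q_{7,8}$ remain known only at one loop. They enter $\varepsilon'/\varepsilon$ with a relative factor $\omega\simeq1/22$.

## A Cubic Vertices

Let the external meson have generator $e$ and momentum $k_1$, and let the outer line have generator $\tau$. A field $\xi_{ij}$ of the operator supplies $\tau=e_{ji}$ for $i\ne j$, and $\xi_{33}$ supplies $\tau_\eta=e_{33}-\frac13$. Eq. (3) becomes
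$$2V_3=k_1^2\,{\rm Tr}\,e\xi\tau\xi+k_1\!\cdot\! w\;{\rm Tr}\big(e\xi\tau\xi-\tfrac12\{e,\tau\}\xi^2\big)-\tfrac12k_1\!\cdot\! r\;{\rm Tr}\,[e,\tau]\,\xi(l_3)\xi(l_4).$$
At the second vertex $w$ and $r$ change sign. The cases $(e,\tau)$ needed for Table 2 are as follows, with the first field of each product carrying $l_3$:
$$\begin{aligned}
(e_{12},e_{21}):\;&-p\!\cdot\! w\,(\pi^0)^2-p\!\cdot\!(w+r)\big(\xi_{12}\xi_{21}+\tfrac12\xi_{13}\xi_{31}\big)-\tfrac12p\!\cdot\!(w-r)\,\xi_{23}\xi_{32},\\
(e_{23},e_{32}):\;&k^2\xi_{22}\xi_{33}-\tfrac12k\!\cdot\! w\,\nu^2-k\!\cdot\!(w+r)\big(\xi_{23}\xi_{32}+\tfrac12\xi_{21}\xi_{12}\big)-\tfrac12k\!\cdot\!(w-r)\,\xi_{31}\xi_{13},\\
(e_{12},e_{32}):\;&p\!\cdot\! w\,\xi_{23}\xi_{21},\\
(e_{23},e_{21}):\;&(k^2+k\!\cdot\! w)\,\xi_{32}\xi_{12},\\
(e_{12},\tau_\eta):\;&p\!\cdot\! w\,\xi_{23}\xi_{31},\\
(e_{23},e_{31}):\;&\big[(k^2+\tfrac32k\!\cdot\! w)\xi_{33}-\tfrac12k\!\cdot\! r\,(\xi_{11}-\xi_{22})\big]\xi_{12}-\tfrac12k\!\cdot\!(w+r)\,\xi_{13}\xi_{32},\\
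(e_{12},e_{31}):\;&\big[\tfrac32p\!\cdot\! w\,\xi_{11}-\tfrac12p\!\cdot\! r\,\nu\big]\xi_{23}-\tfrac12p\!\cdot\!(w-r)\,\xi_{21}\xi_{13},\\
(e_{23},\tau_\eta):\;&\big[k^2(\xi_{33}+\tfrac13\xi_{11})+\tfrac12k\!\cdot\!(w-r)\,\nu\big]\xi_{32}-\big[\tfrac13k^2+\tfrac12k\!\cdot\!(w+r)\big]\xi_{31}\xi_{12}.
\end{aligned}$$

## B Input Parameters

We use $M_K=495$ MeV, $F_\pi=92.4$ MeV and ${\rm Im}\,\lambda_t=1.4\times10^{-4}$. The strong couplings are those of fit BE14 [16] at $\mu=0.77$ GeV.

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $10^3L_i^r$ | 0.53(6) | 0.81(4) | −3.07(20) | 0.3 | 1.01(6) | 0.14(5) | −0.34(9) | 0.47(10) |
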